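\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\Box$\medskip}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\gb}{\bar{\mathfrak g}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\Gh}{\widehat\Gamma}
\newcommand{\Ah}{\widehat A}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\End}{{\rm End}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}
\title{Finite localizations of finite simple groups}
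\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the finite localizations of any non-abelian finite simple group $H$ are at least as complicated as finite rigid graphs. To every graph $X$ we attach a group $LX$ containing $H$, finite when $X$ is finite, and we prove that $H\to LX$ is a localization exactly when $X$ has no endomorphism other than the identity. Infinite graphs give locally finite localizations of bounded exponent in every infinite cardinality. The construction also embeds the category of finite graphs in the category of finite groups, fully up to conjugation and trivial homomorphisms. In particular every finite monoid is the monoid of conjugacy classes of non-trivial endomorphisms of a finite group.
\end{abstract}

\section*{Introduction}

Call a group homomorphism $i\colon H\to G$ a {\bf localization} if the restriction map
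$$
i^*\colon \Hom(G,G)\longrightarrow \Hom(H,G)
$$
is bijective. Such maps are precisely the coaugmentations of idempotent functors on groups \cite[Lemma~2.1]{Cas}, and their study began in homotopy theory.

Localization can change a finite group beyond recognition. Libman \cite{Lib} found infinite localizations of alternating groups. G\"obel, Rodr\'{\i}guez and Shelah \cite{GRS,GS} proved that every non-abelian finite simple group has arbitrarily large ones, and Prze\'zdziecki \cite{P1,P2} gave other large examples by means of amalgams. Ivanov and Kadantsev \cite{IK} recently constructed non-nilpotent localizations of finite $p$-groups. In all these constructions the target is infinite.

Rodr\'{\i}guez, Scherer and Th\'evenaz \cite{RST} therefore asked whether the {\em finite} localizations of a given finite simple group can be understood. They gave a criterion for an inclusion of simple groups to be a localization, and used it to connect many simple groups by zigzags of localizations. Parker and Saxl \cite{PS} extended these connections to all non-abelian finite simple groups outside one family of symplectic groups. Rodr\'{\i}guez, Scherer and Viruel \cite{RSV} showed that a finite localization of a simple group may be a proper central extension of a simple group. These examples stay close to simple groups, and they leave room for a classification.

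We prove that any such classification would have to include a classification of finite rigid graphs, whichever simple group one starts from. By a {\bf graph} we mean a set of vertices with an irreflexive binary relation, whose members are called arcs. Undirected graphs are the symmetric case. A homomorphism is a map of vertices which sends arcs to arcs, and a graph is {\bf rigid} if its only endomorphism is the identity. Almost all finite graphs are rigid \cite[Chapter~4]{HN}. Our main result is the following.

\bigskip\noindent
{\bf Theorem A} {\it Let $H$ be a non-trivial finite perfect group, for instance a non-abelian finite simple group. There are an integer $k\geq1$, a functor $L$ from graphs to groups, and non-trivial homomorphisms $i_X\colon H\to LX$, natural in $X$, with the following properties.
\begin{itemize}
\item[(i)] The map $i_X$ is a localization if and only if $X$ is rigid.
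\item[(ii)] The homomorphisms $\theta\colon LX\to LY$ with $\theta i_X=i_Y$ are in bijection with $\Hom(X,Y)^k$. If $\Hom(X,Y)$ is empty, then every homomorphism $LX\to LY$ is trivial.
\item[(iii)] The group $LX$ is finite if $X$ is finite, and has the cardinality of $X$ otherwise. It has a normal subgroup of nilpotency class at most $5$ whose exponent and index are bounded in terms of $H$ alone.
\end{itemize}}

\medskip
Non-isomorphic rigid graphs thus give non-isomorphic localizations. Infinite rigid graphs show that the theorem of G\"obel and Shelah already holds among locally finite groups of bounded exponent. The same construction proves that finite groups and their homomorphisms are as general as finite graphs and theirs.

\bigskip\noindent
{\bf Theorem B} {\it There is a functor $F$ from graphs to locally finite groups of bounded exponent, sending finite graphs to finite groups, with the following properties.
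\begin{itemize}
\item[(i)] For all graphs $X$ and $Y$, it induces a bijection from $\Hom(X,Y)$ to the set of $FY$-conjugacy classes of non-trivial homomorphisms $FX\to FY$.
\item[(ii)] For $\varphi\colon X\to Y$, the map $F\varphi$ is a localization if and only if $\varphi^*\colon\Hom(Y,Y)\to\Hom(X,Y)$ is bijective.
\end{itemize}}

\medskip
The closest earlier result is due to Prze\'zdziecki \cite{P2}, who constructed a functor with property~(i) using graphs of groups. His functor sends finite graphs to infinite groups. The idea of obtaining localizations from graphs through such an ``almost full'' embedding is his. Theorem~B implies that every finite category is realized by finite groups. The corresponding statement for outer automorphism groups, that every finite group is $\Out(G)$ for a finite group $G$, is a theorem of Cornulier \cite{Cor}; see also Sambale \cite{Sam}.

Our groups are central extensions of Chevalley groups over local rings of characteristic $p^2$. The type of the Chevalley group is that of a smallest simple Lie algebra on which $H$ acts non-trivially. The group remembers the ring, as in the solution of the inverse deformation problem \cite{EM}. Rings alone do not suffice, because adding socle elements to the generators of a local ring produces unwanted automorphisms. We remove these with a central extension, of the kind studied by Kassel \cite{Kas} for Lie algebras, and this extension also carries the graph. Like Cornulier, we pass from Lie rings to groups by the Lazard correspondence.

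Section~1 reduces the problem to commutative algebra, and Section~2 solves the algebraic problem. The two theorems are proved in Section~3, and consequences are drawn in Section~4.

\section{A localization criterion}

Fix a complex simple Lie algebra $\g_\C$, the lattice $\g_\Z$ spanned by a Chevalley basis, and a prime $p$. Put
$$
\g=\g_\Z/p^2\g_\Z,\qquad \gb=\g_\Z/p\g_\Z,\qquad A=\Aut(\gb).
$$
Let $\Gamma\leq A$ be the Chevalley group, generated by the elements $\exp(\ad e)$ for the root vectors $e$ of the basis. We take $p$ so large that $p\geq 11$, $p\geq\dim\g_\C+3$, and the following standard facts hold \cite{St1,St2,St3}.
\begin{itemize}
\item[(C1)] The Killing form $\kappa$ is non-degenerate on $\gb$. Hence $\gb$ has trivial centre and all its derivations are inner. The group $\Gamma$ is non-abelian simple and acts absolutely irreducibly on $\gb$.
\item[(C2)] The group $A$ is generated by $\Gamma$ and the diagonal and graph automorphisms, so every element of $A$ lifts to an automorphism of $\g_\Z\otimes\Z_p$. The subgroup $\Gamma$ is normal, $A/\Gamma$ is soluble, and conjugation gives an isomorphism $A\cong\Aut(\Gamma)$. In type $G_2$ we have $A=\Gamma$.
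\end{itemize}
Let $\Ah=\Aut(\g)$. It maps onto $A$ with kernel $K=\{1+p\,\ad\xi\mid \xi\in\gb\}\cong\gb$. Let $\Gh$ be the preimage of $\Gamma$ in $\Ah$.

\begin{lemma}\label{cohomology}
The group $\Gh$ is perfect and $H^1(\Gh,\gb)=0$.
\end{lemma}

\begin{proof}
The first claim holds because $\Gamma$ is perfect and $[K,\Gh]=K$.

A theorem of Guralnick \cite{Gur} says that, for a finite group without non-trivial normal $p$-subgroups, every faithful module in characteristic $p$ of dimension at most $p-2$ is completely reducible. Applied to extensions of $\F_p$ by $\gb$, it gives $H^1(\Gamma,\gb)=0$. By the inflation-restriction sequence, $H^1(\Gh,\gb)$ is then the kernel of the transgression
$$
\F_p=\Hom_\Gamma(K,\gb)\longrightarrow H^2(\Gamma,\gb).
$$
So it suffices to show that $\Gh\to\Gamma$ does not split.

Let $u=\exp(\ad e)\in\Gh$ for a root vector $e$. Then $u^p=1+p\,\ad e\neq1$, so the image of $u$ in $\Gamma$ has order $p$. Any other lift of this image has the form $u(1+pD)$ with $D\in\End(\gb)$. If $T$ denotes conjugation by $u^{-1}$ on $\End(\gb)$, then
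$$
\bigl(u(1+pD)\bigr)^p=u^p\Bigl(1+p\sum_{j=0}^{p-1}T^jD\Bigr)=u^p\bigl(1+p(T-1)^{p-1}D\bigr).
$$
Since $(u-1)^4=0$, we have $(T-1)^7=0$, and the last expression equals $u^p$. Thus no lift has order~$p$.
\end{proof}

A {\bf paired ring} is a commutative ring $R$ of characteristic $p^2$, having an ideal $\m$ with $R/\m=\F_p$ and $\m^5=0$, together with an alternating biadditive map $\pr{\ }{\ }\colon R\times R\to B$. Here $B$ is an abelian group generated by the values of the map, and we require
\begin{equation}\label{cyclic}
\pr{gh}{l}+\pr{hl}{g}+\pr{lg}{h}=0\qquad (g,h,l\in R).
\end{equation}
Taking $g=h=1$ shows that $\pr{1}{l}=0$. A {\bf morphism} $R\to R'$ of paired rings is a unital ring homomorphism $f$ for which there is an additive map $\psi\colon B\to B'$ with $\psi\pr{g}{h}=\pr{f(g)}{f(h)}$. This $\psi$ is unique. Objects attached to $R'$ will carry a prime.

To a paired ring we attach the Lie ring $\q=(\g\otimes\m)\oplus B$, in which $B$ is central and
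\begin{equation}\label{bracket}
[\xi\otimes g,\zeta\otimes h]=[\xi,\zeta]\otimes gh+\kappa(\xi,\zeta)\pr{g}{h}.
\end{equation}
The Jacobi identity follows from (\ref{cyclic}) and the invariance of $\kappa$. This Lie ring is killed by $p^2$ and has class at most $5<p$. The Baker--Campbell--Hausdorff formula makes it into a group $Q$ of class at most $5$ and exponent $p^2$. By the Lazard correspondence \cite[\S10]{Khu}, the homomorphisms between two such groups are exactly the Lie ring homomorphisms. Moreover $[Q,Q]=[\q,\q]$, and conjugation by $x\in Q$ is $\exp(\ad x)$.

The group $\Ah$ acts on $Q$, through $\g$ on the first summand and trivially on $B$. The map
$$
j\colon K\to Q,\qquad j(1+p\,\ad\xi)=\xi\otimes p,
$$
is an injective $\Ah$-equivariant homomorphism. Since $p^2=0$ and $\pr{p}{h}=0$, each $x\in K$ acts on $Q$ as conjugation by $j(x)$. Hence $N=\{j(x)^{-1}x\mid x\in K\}$ is a normal subgroup of $Q\rtimes\Ah$, and it meets both factors trivially. We define
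$$
E(R)=(Q\rtimes\Ah)/N,\qquad G(R)=(Q\rtimes\Gh)/N,
$$
and regard $Q$ and $\Ah$ as subgroups of $E(R)$. Then $G(R)$ is normal in $E(R)$, the subgroup $B$ is central in $E(R)$, and
$$
E(R)/Q=A,\qquad G(R)/Q=\Gamma .
$$
A morphism $f\colon R\to R'$ induces a homomorphism $G(f)\colon G(R)\to G(R')$, which is $(1\otimes f)\oplus\psi$ on $Q$ and the identity on $\Gh$. So $G$ is a functor. We write $c_\varepsilon$ for the automorphism of $G(R)$ induced by $\varepsilon\in E(R)/B$.

The normal subgroups $Q_r=(\g\otimes\m^r)\oplus B$ form a series $Q=Q_1\geq\dots\geq Q_5=B$. Each factor $Q_r/Q_{r+1}=\gb\otimes(\m^r/\m^{r+1})$ is centralized by $Q$ and is a direct sum of copies of $\gb$. It follows that $G(R)/B$ is perfect. Choosing $\xi$ with $\kappa(\xi,\xi)$ a unit and taking $\zeta=\xi$ in (\ref{bracket}), we see that $B\leq[Q,Q]$. Therefore $G(R)$ is perfect.

\begin{lemma}\label{lifts}
Let $P$ be a finite perfect group, and $\rho\colon P\to\Gh$ a homomorphism such that $H^0(P,\gb)=H^1(P,\gb)=0$. Then every homomorphism $P\to G(R)$ which agrees with $\rho$ modulo $Q$ is $Q$-conjugate to $\rho$. The centralizer of $\rho(P)$ in $Q$ is $B$.
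\end{lemma}

\begin{proof}
As $P$ is finite, $H^0(P,Q_r/Q_{r+1})$ and $H^1(P,Q_r/Q_{r+1})$ vanish for $r\leq4$. The vanishing of $H^0$ gives the last assertion. A homomorphism which agrees with $\rho$ modulo $Q_r$ differs from it modulo $Q_{r+1}$ by a $1$-cocycle. After conjugation by an element of $Q_r$, it therefore agrees with $\rho$ modulo $Q_{r+1}$. Finally, a homomorphism which agrees with $\rho$ modulo $B$ differs from it by a homomorphism $P\to B$, and this is trivial.
\end{proof}

\begin{theorem}\label{homs}
Let $R$ and $R'$ be paired rings. Every non-trivial homomorphism $\theta\colon G(R)\to G(R')$ equals $c_\varepsilon\circ G(f)$ for a unique $\varepsilon\in E(R')/B'$ and a unique morphism $f\colon R\to R'$.
\end{theorem}

\begin{proof}
Since $G(R)$ is perfect and $Q'$ is nilpotent, the composite $G(R)\to G(R')\to\Gamma$ is non-trivial. Its image is perfect, so it is larger than the image of $Q$ and has $\Gamma$ as a quotient. Comparing orders, the composite is onto and kills $Q$. Thus $\theta(Q)\leq Q'$, and $\theta$ induces an automorphism of $\Gamma$. By (C2) we may conjugate by an element of $\Ah$ and assume that this automorphism is the identity. By Lemmas~\ref{cohomology} and~\ref{lifts}, we may then conjugate by an element of $Q'$ and assume that $\theta$ is the identity on $\Gh$.

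Now $\theta$ restricts to a $\Gh$-equivariant Lie ring homomorphism $\q\to\q'$. The summand $B$ is the set of $\Gh$-fixed points of $\q$, and the summand $\g\otimes\m$ is $[\q,\Gh]$. So $\theta$ respects both summands. Let $\psi\colon B\to B'$ be its restriction to $B$.

By (C1), Burnside's theorem and Nakayama's lemma, $\Gh$ spans the matrix ring $\End_{\Z/p^2}(\g)$. An equivariant additive map $\g\otimes\m\to\g\otimes\m'$ is therefore of the form $1\otimes f$, with $f\colon\m\to\m'$ additive. Applying $\theta$ to (\ref{bracket}) gives
$$
f(gh)=f(g)f(h),\qquad \psi\pr{g}{h}=\pr{f(g)}{f(h)}\qquad(g,h\in\m).
$$
Since $\theta$ is the identity on $K$, we have $f(p)=p$. Hence $f$ extends to a morphism of paired rings on $R=\Z/p^2+\m$, and $\theta=G(f)$.

Suppose that $c_\varepsilon G(f)=c_{\varepsilon_1}G(f_1)$. A representative of $\varepsilon^{-1}\varepsilon_1$ centralizes $\Gh$, so it lies in $Q'$ by (C2), and in $B'$ by Lemma~\ref{lifts}. Thus $\varepsilon=\varepsilon_1$, and then $f=f_1$.
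\end{proof}

We can now state the criterion. Its second condition is the centralizer condition of \cite{RST}. We do not require all copies of $H$ to be conjugate, and take instead one direct factor for each class.

\begin{theorem}\label{criterion}
Let $H$ be a finite perfect group of order prime to $p$ satisfying the following three conditions.
\begin{enumerate}
\item There is a non-trivial homomorphism $H\to\Gamma$.
\item The image of every such homomorphism has trivial centralizer in $A$.
\item The image of every such homomorphism fixes no non-zero vector of $\gb$.
\end{enumerate}
Choose representatives for the $A$-conjugacy classes of these homomorphisms, lift them to $\rho_1,\dots,\rho_k\colon H\to\Gh$, and put $i=(\rho_1,\dots,\rho_k)\colon H\to G(R)^k$. For any paired ring $R'$ consider
$$
i^*\colon\Hom\bigl(G(R)^k,G(R')\bigr)\longrightarrow\Hom\bigl(H,G(R')\bigr).
$$
Only the trivial homomorphism maps to the trivial one, and every other fibre of $i^*$ is in bijection with the set of morphisms $R\to R'$. In particular, $i$ is a localization if and only if the identity is the only morphism $R\to R$.
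\end{theorem}

\begin{proof}
Since $p$ does not divide $|H|$, the lifts $\rho_l$ exist and $H^1(H,\gb)=0$. A non-trivial homomorphism $H\to G(R')$ remains non-trivial in $\Gamma$, because $H$ is perfect and $Q'$ is nilpotent. By condition~(3) and Lemma~\ref{lifts}, it equals $c_\varepsilon\rho_l$ for some $l$ and some $\varepsilon\in E(R')/B'$. The index $l$ is unique by the choice of representatives. The element $\varepsilon$ is unique by condition~(2) and Lemma~\ref{lifts}.

Now take a non-trivial homomorphism $G(R)^k\to G(R')$. By Theorem~\ref{homs}, the image of each direct factor is trivial or maps onto $\Gamma$. These images commute and $\Gamma$ is non-abelian, so exactly one of them is non-trivial. Hence the homomorphism is $c_\varepsilon G(f)\,\pi_l$ for unique $l$, $\varepsilon$ and $f$, where $\pi_l$ is the $l$-th projection. As $G(f)$ is the identity on $\Gh$, its image under $i^*$ is $c_\varepsilon\rho_l$. This describes the fibres. The last assertion follows by taking $R'=R$, since a homomorphism to $G(R)^k$ is a $k$-tuple of homomorphisms to $G(R)$.
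\end{proof}

\section{Graphs and paired rings}

In this section we attach to each graph $X$ a paired ring $R_X$ whose morphisms are exactly those of graphs. The coefficients are taken in the ring
$$
S=\Z[s,t]/(s^2,\;t^2,\;st-p)=\Z/p^2\oplus\F_p\,s\oplus\F_p\,t .
$$
It is local with maximal ideal $\n=(s,t)$. We have $\n^3=0$, and $\n$ is the annihilator of $p$. For $\alpha=\alpha_0+\alpha_1s+\alpha_2t$ and $\alpha'=\alpha'_0+\alpha'_1s+\alpha'_2t$, put $\{\alpha,\alpha'\}=\alpha_1\alpha_2'-\alpha_2\alpha_1'\in\F_p$. This alternating map satisfies (\ref{cyclic}).

Let $V$ be the set of {\bf variables}: six symbols $a,b,c,u_1,u_2,u_3$, the vertices of $X$, and the arcs of $X$. Define $R_X$ as the quotient of the polynomial ring $S[V]$ by the squares of all variables and all products of three variables. It is a free $S$-module on $1$, the variables $v$, and the products $vw$ with $v\neq w$. So every $g\in R_X$ is the sum of a constant term $g(0)\in S$, a linear part and a quadratic part. The ideal $\m$ generated by $\n$ and $V$ satisfies $\m^5=0$.

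Certain pairs of variables are {\bf marked}, and carry weights $\gamma(v,w)=-\gamma(w,v)\in S$. There are three kinds. First, each pair $(v,v)$ is marked, with weight $0$. Second, for an arc $e$ from $x$ to $y$, the pairs $(x,e)$ and $(y,e)$ are marked, with weights $1$ and $-1$. Third, each pair $(v,u_i)$ is marked, and the vector $\gamma(v)=(\gamma(v,u_1),\gamma(v,u_2),\gamma(v,u_3))$ is given by the following table.
$$
\begin{array}{c|c@{\qquad\qquad}c|c}
v&\gamma(v)&v&\gamma(v)\\ \hline
a&(1,1,1)&u_1&(0,1,-1)\\
b&(1,s,0)&u_2&(-1,0,1)\\
c&(0,1,t)&u_3&(1,-1,0)\\
\mbox{vertex}&(1,1,0)&\mbox{arc}&(1,0,1)
\end{array}
$$
Note that these eight vectors are pairwise non-proportional modulo $\n$.

Let $M$ be the free $S$-module on symbols $dv\,dw$, for unmarked pairs $(v,w)$, and $z\,dv\,dw$, for distinct variables $z,v,w$. Exchanging $v$ and $w$ changes the sign of a symbol. We set $z\,dv\,dw=0$ if two of the three letters coincide. Put
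$$
\eta=a\,db\,dc+b\,da\,dc .
$$
Define an alternating $S$-bilinear map $\beta\colon R_X\times R_X\to M$ by
$$
\beta(v,w)=\left\{\begin{array}{ll}\gamma(v,w)\,\eta&\mbox{if $(v,w)$ is marked,}\\ dv\,dw&\mbox{otherwise,}\end{array}\right.
\qquad
\beta(zv,w)=z\,dv\,dw+v\,dz\,dw,
$$
and let $\beta$ vanish if one argument is $1$ or both are quadratic. The identity (\ref{cyclic}) for $\beta$ can be checked on monomials. It is immediate if one of them is $1$. For three variables, the six symbols cancel in pairs. In the remaining cases every term is zero.

We make $R_X$ into a paired ring by setting
$$
\pr{g}{h}=\beta(g,h)+\{g(0),h(0)\}\,p\eta ,
$$
and letting $B\leq M$ be the subgroup generated by these values. In particular $\pr{ab}{c}=\eta$ and $\pr{s}{t}=p\eta$.

A graph homomorphism $\varphi\colon X\to Y$ induces a map of variables which fixes the six symbols. It sends marked pairs to marked pairs of the same weight. The resulting $S$-algebra homomorphism $R_\varphi\colon R_X\to R_Y$ is a morphism of paired rings. Indeed, one takes for $\psi$ the restriction of the $S$-linear map sending $dv\,dw$ to $\beta(\varphi v,\varphi w)$ and $z\,dv\,dw$ to $(\varphi z)\,d(\varphi v)\,d(\varphi w)$.

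\begin{lemma}\label{forms}
Let $y,y'$ be variables and $q,q'$ quadratic elements. Put $\omega=\beta(q,y)+\beta(q',y')$.
\begin{itemize}
\item[(i)] Suppose that $c\notin\{y,y'\}$ and $\{y,y'\}\neq\{a,b\}$. If $\omega=\alpha\eta$ with $\alpha\in S$, then $\alpha=0$. The same holds modulo $\n$.
\item[(ii)] Suppose that $y\neq y'$ or $q'=0$. If $\omega=0$, then every monomial occurring in $q$ contains $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Every symbol occurring in $\omega$ contains $dy$ or $dy'$. Under the hypothesis of (i), one of the two symbols in $\eta$ contains neither.

For (ii), let $zz'$ be a monomial not containing $y$, written so that $z'\neq y'$. The symbol $z\,dz'\,dy$ does not occur in $\beta(q',y')$. Its coefficient in $\beta(q,y)$ is the coefficient of $zz'$ in $q$, which must therefore be zero.
\end{proof}

\begin{theorem}\label{rings}
The map $\varphi\mapsto R_\varphi$ is a bijection from $\Hom(X,Y)$ to the set of morphisms of paired rings $R_X\to R_Y$.
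\end{theorem}

\begin{proof}
Injectivity is clear. Let $f\colon R_X\to R_Y$ be a morphism, with associated map $\psi$. Let $\sigma\colon S\to S$ be the ring homomorphism $\alpha\mapsto f(\alpha)(0)$.

\step{Step 1. The map $\sigma$ is an automorphism and $\psi(p\eta)=\pm p\eta$.}

Let $P\subset R_Y$ be the $\Z/p^2$-span of the monomials and $\bar P=P/pP$, so that $R_Y=P\oplus\bar Ps\oplus\bar Pt$. Write
$$
f(s)=g_0+g_1s+g_2t,\qquad f(t)=h_0+h_1s+h_2t .
$$
The relation $f(s)^2=0$ says that $g_0^2+2pg_1g_2=0$ in $P$, and $g_0g_1=g_0g_2=0$ in $\bar P$. The same equations hold for $h_0,h_1,h_2$. The relation $f(s)f(t)=p$ gives
$$
g_0h_0+p(g_1h_2+g_2h_1)=p .
$$
The constant terms of $g_0$ and $h_0$ are divisible by $p$, so $g_1h_2+g_2h_1$ is a unit of the local ring $\bar P$. Hence one of $g_1,g_2$ is a unit, which forces $g_0\in pP$. Likewise $h_0\in pP$. The equations now reduce to
$$
g_1g_2=h_1h_2=0,\qquad g_1h_2+g_2h_1=1 .
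$$
So there is a unit $g\in\bar P$ such that, modulo $pP$, the pair $(f(s),f(t))$ is $(gs,g^{-1}t)$ or $(gt,g^{-1}s)$. Thus $\sigma$ is an automorphism and $\{\sigma(s),\sigma(t)\}=\pm1$.

Moreover $\beta(f(s),f(t))=p\,\beta(g,g^{-1})$, and we claim that this is zero. After scaling by a constant we may write $g=1+\ell+q$, with $\ell$ linear and $q$ quadratic. Then $g^{-1}=1-\ell-q+\ell^2$, so $\beta(g,g^{-1})=\beta(\ell,\ell^2)$. This vanishes by (\ref{cyclic}), as $p\neq3$. Therefore $\psi(p\eta)=\pr{f(s)}{f(t)}=\pm p\eta$.

\step{Step 2. The images of $a$, $b$ and $c$.}

For a variable $v$ we have $f(v)^2=0$, so the constant term of $f(v)$ lies in $\n$. Call $v$ {\em regular} if some coefficient of the linear part $\ell$ of $f(v)$ is a unit. If $v$ is not regular, then $f(v)$ is quadratic modulo $\n$. If $v$ is regular, the linear part of the equation $f(v)^2=0$ shows that the constant term is zero. The quadratic part then gives $\ell^2=0$, so only one variable occurs in $\ell$. For regular $v$ we can thus write
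$$
f(v)=\lambda_v\,\varphi(v)+q_v ,
$$
where $\lambda_v$ is a unit of $S$, $\varphi(v)$ is a variable, and $q_v$ is quadratic.

Since $\eta=\pr{ab}{c}$, Step~1 gives $p\,\beta(f(a)f(b),f(c))=\pm p\eta$, that is,
$$
\beta\bigl(f(a)f(b),f(c)\bigr)\equiv\pm\eta\pmod{\n M}.
$$
The left side would vanish modulo $\n$ if one of $a,b,c$ were not regular. So all three are regular, and the left side equals $\mu\,\beta(\varphi(a)\varphi(b),\varphi(c))$, where $\mu=\lambda_a\lambda_b\lambda_c$. Comparing symbols, we obtain
$$
\{\varphi(a),\varphi(b)\}=\{a,b\},\qquad \varphi(c)=c .
$$
For $\alpha\in S$ it follows that $\psi(\alpha\eta)=\pr{f(\alpha)f(a)f(b)}{f(c)}=\mu\,\sigma(\alpha)\eta$. Consequently
\begin{equation}\label{marked}
\pr{f(v)}{f(w)}=\mu\,\sigma(\gamma(v,w))\,\eta\qquad\mbox{for every marked pair }(v,w).
\end{equation}

\step{Step 3. All variables are regular, and $\varphi$ permutes $u_1,u_2,u_3$.}

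Suppose that $v$ is regular, that $\varphi(v)\neq c$, and that $(v,w)$ is marked with unit weight. We claim that $w$ is regular, that $\varphi(w)\neq\varphi(v)$, and that $(\varphi(v),\varphi(w))$ is marked.

If $w$ were not regular, or if $\varphi(w)=\varphi(v)$, then the left side of (\ref{marked}) would be congruent modulo $\n$ to $\beta(q,\varphi(v))$ for some quadratic $q$. This contradicts Lemma~\ref{forms}(i). If the image pair were unmarked, the symbol $d\varphi(v)\,d\varphi(w)$ would occur in the left side of (\ref{marked}) with a unit coefficient, which is also impossible. The claim follows.

Apply it to $(a,u_i)$. Each $u_i$ is regular, and $\varphi(u_i)$ is one of $u_1,u_2,u_3$, since these are the only other variables forming a marked pair with $a$ or $b$. Applied to $(u_i,u_j)$ with $i\neq j$, the claim shows that $\varphi$ permutes these three variables. Applied to $(u_1,w)$, it shows that every vertex or arc $w$ is regular.

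\step{Step 4. All $q_v$ vanish.}

For any variable $v$, equation (\ref{marked}) for the pair $(v,u_i)$ reads
$$
\Bigl(\lambda_v\lambda_{u_i}\gamma(\varphi v,\varphi u_i)-\mu\,\sigma(\gamma(v,u_i))\Bigr)\eta
=\lambda_v\,\beta(q_{u_i},\varphi v)-\lambda_{u_i}\beta(q_v,\varphi u_i).
$$
First let $v$ be $a$, $b$, or $u_j$ with $j\neq i$. Both sides vanish by Lemma~\ref{forms}(i). By Lemma~\ref{forms}(ii), every monomial of $q_{u_i}$ contains $\varphi(v)$. A quadratic monomial cannot contain these four distinct variables, so $q_{u_i}=0$.

Now let $v$ be arbitrary. The right side reduces to $-\lambda_{u_i}\beta(q_v,\varphi u_i)$, and again both sides vanish by Lemma~\ref{forms}(i). Every monomial of $q_v$ then contains $u_1$, $u_2$ and $u_3$, so $q_v=0$. We are left with
\begin{equation}\label{weights}
\lambda_v\lambda_{u_i}\,\gamma(\varphi v,\varphi u_i)=\mu\,\sigma(\gamma(v,u_i))\qquad\mbox{for all $v$ and $i$.}
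\end{equation}

\step{Step 5. The scalars.}

All entries of $\gamma(a)$ are units, which is not true of $\gamma(b)$. So (\ref{weights}) gives $\varphi(a)=a$, and hence $\varphi(b)=b$. The three entries of $\gamma(b)$ are a unit, a non-zero non-unit, and zero. As $\sigma$ is an automorphism, (\ref{weights}) with $v=b$ shows that $\varphi$ fixes each $u_i$.

Taking $v=u_j$, we get $\lambda_{u_i}\lambda_{u_j}=\mu$ for $i\neq j$. So the three $\lambda_{u_i}$ have a common value $\lambda$, and $\lambda^2=\mu$. Each of $\gamma(a),\gamma(b),\gamma(c)$ has an entry equal to $1$, whence $\lambda_a=\lambda_b=\lambda_c=\lambda$. Therefore $\lambda^2=\mu=\lambda^3$, and $\lambda=\mu=1$.

Equation (\ref{weights}) now says that $\lambda_v\gamma(\varphi v)=\sigma(\gamma(v))$. For $v=b$ and $v=c$ this gives $\sigma(s)=s$ and $\sigma(t)=t$, so $\sigma$ is the identity. Since the vectors of the table are non-proportional, $\varphi$ sends vertices to vertices and arcs to arcs, and all $\lambda_v$ equal $1$.

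\step{Step 6. Conclusion.}

Let $\alpha\in S$ and write $f(\alpha)=\alpha+\ell+q$, with $\ell$ linear and $q$ quadratic. From $\pr{\alpha}{ab}=0$ we get $\beta(\ell,ab)=0$, so $\ell\in Sa+Sb$. In the same way $\ell\in Su_1+Su_2$, and so $\ell=0$. From $\pr{\alpha}{u_i}=0$ we then get $\beta(q,u_i)=0$ for $i=1,2,3$, and $q=0$ by Lemma~\ref{forms}(ii). Thus $f$ is the $S$-algebra homomorphism sending each variable $v$ to $\varphi(v)$.

Finally, let $e$ be an arc from $x$ to $y$. By (\ref{marked}) we have $\beta(\varphi x,\varphi e)=\eta$ and $\beta(\varphi y,\varphi e)=-\eta$. This means that $\varphi(e)$ is the arc from $\varphi(x)$ to $\varphi(y)$. So $\varphi$ is a graph homomorphism and $f=R_\varphi$.
\end{proof}

\section{Proof of the main theorems}

It remains to choose the Lie algebra and the prime so that Theorem~\ref{criterion} applies. Let $H$ be a non-trivial finite perfect group. It acts non-trivially on some complex simple Lie algebra, for example on $\mathfrak{sl}_{|H|}$ through the regular representation. Among all such Lie algebras, let $\g_\C$ be one of {\em smallest dimension}.

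\begin{lemma}\label{complex}
Let $\rho\colon H\to\Aut(\g_\C)$ be any non-trivial homomorphism. Then $\rho(H)$ has trivial centralizer in $\Aut(\g_\C)$ and fixes no non-zero vector of $\g_\C$.
\end{lemma}

\begin{proof}
The centralizer $C$ of the finite group $\rho(H)$ is a reductive group, and its Lie algebra is the space of fixed vectors. So it suffices to show that $C=1$. Otherwise $C$ is finite or contains a non-trivial torus, and in both cases it has an element $\alpha\neq1$ of finite order.

Let ${\bf G}$ be the simply connected group with Lie algebra $\g_\C$, and view $\alpha$ as an automorphism of ${\bf G}$. Since $H$ is perfect and the group of outer automorphisms of $\g_\C$ is soluble, $\rho(H)$ lies in ${\bf G}/Z({\bf G})$. Let $\widetilde H$ be the commutator subgroup of its preimage in ${\bf G}$. This group is perfect and maps onto $\rho(H)$. The map $h\mapsto\alpha(h)h^{-1}$ is a homomorphism from $\widetilde H$ to $Z({\bf G})$, so it is trivial. Hence $\widetilde H$ lies in the fixed subgroup ${\bf G}^\alpha\neq{\bf G}$.

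By a theorem of Steinberg \cite[\S8]{St4}, the fixed subgroup of a semisimple automorphism of a simply connected semisimple group is connected and reductive. The non-trivial perfect group $\widetilde H$ is not central in ${\bf G}^\alpha$. It therefore acts non-trivially on one of the simple ideals of the Lie algebra of ${\bf G}^\alpha$. This action factors through $\rho(H)$, contrary to the minimality of $\dim\g_\C$.
\end{proof}

\begin{lemma}\label{primes}
For this Lie algebra, there are infinitely many primes $p$ for which $H$ satisfies the hypotheses of Theorem~\ref{criterion}.
\end{lemma}

\begin{proof}
Write a non-trivial action $\rho$ of $H$ on $\g_\C$ in a Chevalley basis. Consider the subring of $\C$ generated by the entries of all the matrices $\rho(h)$, together with the inverse of one non-zero entry of some $\rho(h)-1$. Being finitely generated, this ring maps to a number field, and hence to $\F_p$ for infinitely many $p$. Take such a prime which does not divide $|H|$ and is large enough for Section~1. We obtain a non-trivial homomorphism $H\to A$. Its image lies in $\Gamma$ because $A/\Gamma$ is soluble. This is condition~(1).

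Now let $\bar\rho\colon H\to\Gamma$ be any non-trivial homomorphism. By (C2) the map $\Aut(\g_\Z\otimes\Z_p)\to A$ is onto, and its kernel $U$ is a pro-$p$ group. By the Schur--Zassenhaus theorem, $\bar\rho$ has a lift $\rho$, and any two lifts are $U$-conjugate. Embedding $\Z_p$ in $\C$, we can apply Lemma~\ref{complex} to $\rho$.

Suppose that $\bar\alpha\in A$ centralizes $\bar\rho(H)$, and let $\alpha$ be a lift of $\bar\alpha$. Then $\alpha\rho\alpha^{-1}$ is another lift of $\bar\rho$. After multiplying $\alpha$ by an element of $U$, we may therefore assume that it centralizes $\rho(H)$. So $\alpha=1$ and $\bar\alpha=1$, which is condition~(2). A fixed vector of $\gb$ lifts, by averaging over $H$, to a fixed vector of $\g_\Z\otimes\Z_p$, and this must be zero. This is condition~(3).
\end{proof}

\noindent{\sc Proof of Theorem A.}
Choose $p$ as in Lemma~\ref{primes}, and let $\rho_1,\dots,\rho_k$ be as in Theorem~\ref{criterion}. Put
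$$
LX=G(R_X)^k,\qquad L\varphi=G(R_\varphi)^k,\qquad i_X=(\rho_1,\dots,\rho_k).
$$
The maps $i_X$ are natural because $G(R_\varphi)$ is the identity on $\Gh$. Part~(i) follows from Theorems~\ref{criterion} and~\ref{rings}.

By the same two theorems, each of the $k$ components $\rho_l$ of $i_Y$ has a set of extensions to $LX$ in bijection with $\Hom(X,Y)$. If $\Hom(X,Y)$ is empty, then every homomorphism $LX\to G(R_Y)$ is trivial. This proves~(ii).

The ring $R_X$ and the module $M$ are finite when $X$ is finite, and have the cardinality of $X$ otherwise. The normal subgroup $Q^k$ of $LX$ has class at most $5$, exponent $p^2$ and index $|\Gamma|^k$. This proves~(iii).
\hfill$\Box$

\bigskip
\noindent{\sc Proof of Theorem B.}
Take $\g_\C$ of type $G_2$ and $p$ large, and put $FX=G(R_X)$. This group is an extension of a nilpotent group of exponent $p^2$ by $G_2(p)$. So it is locally finite of bounded exponent, and it is finite when $X$ is finite.

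Since $A=\Gamma$, we have $E(R_Y)=FY$. By Theorems~\ref{homs} and~\ref{rings}, every non-trivial homomorphism $FX\to FY$ equals $c_\varepsilon\circ F\chi$ for a unique $\varepsilon\in FY/B$ and a unique $\chi\in\Hom(X,Y)$. This proves~(i). Composition with $F\varphi$ preserves the trivial homomorphism, and it sends the endomorphism $c_\varepsilon\circ F\chi$ of $FY$ to $c_\varepsilon\circ F(\chi\varphi)$. This proves~(ii).
\hfill$\Box$

\section{Other localizations and consequences}

Known results about graphs can now be transferred to groups. We use two of them. Every category with finitely many morphisms is isomorphic to a full subcategory of the category of finite undirected graphs; this goes back to Hedrl\'{\i}n and Pultr, see \cite[Chapter~4]{HN}. Every set carries a rigid binary relation \cite{VPH}. On a set with more than one element such a relation is irreflexive, since a loop would give a constant endomorphism.

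\begin{corollary}
Let $H$ be a non-abelian finite simple group.
\begin{itemize}
\item[(i)] The assignment $X\mapsto LX$ is injective from isomorphism classes of finite rigid graphs to isomorphism classes of finite localizations of $H$. In particular $H$ has infinitely many finite localizations.
\item[(ii)] For every finite partially ordered set $\Pi$ there are finite localizations $H\hookrightarrow G_x$, for $x\in\Pi$, such that a non-trivial homomorphism $G_x\to G_y$ exists if and only if $x\leq y$.
\item[(iii)] There is an integer $n$ such that, for every infinite cardinal $\lambda$, the group $H$ has a localization of cardinality $\lambda$ which is locally finite, virtually nilpotent, and of exponent dividing $n$.
\end{itemize}
\end{corollary}

\begin{proof}
The maps $i_X$ are injective because $H$ is simple. If $LX\cong LY$, then Theorem~A(ii) provides graph homomorphisms $X\to Y$ and $Y\to X$. For rigid graphs these are mutually inverse. Finite directed paths are rigid, so (i) follows.

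For (ii), represent the category $\Pi$ by finite graphs. These are rigid, and we apply $L$. For (iii), apply $L$ to a rigid graph on $\lambda$ vertices.
\end{proof}

\begin{remark}
{\rm The problem of deciding which groups are local with respect to a given localization is raised, for simple groups, at the end of \cite{RST}. For the groups above it is a problem about graphs. By Theorems~\ref{criterion} and~\ref{rings}, the map $i_X^*\colon\Hom(LX,LY)\to\Hom(H,LY)$ is bijective if and only if there is exactly one homomorphism $X\to Y$.}
\end{remark}

\begin{corollary}
Let $\mathcal C$ be a category with finitely many morphisms. There are finite perfect groups $G_x$, indexed by the objects of $\mathcal C$, and bijections, compatible with composition, between $\mathcal C(x,y)$ and the set of conjugacy classes of non-trivial homomorphisms $G_x\to G_y$. In particular, every finite monoid is the monoid of conjugacy classes of non-trivial endomorphisms of a finite group.
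\end{corollary}

\begin{proof}
Represent $\mathcal C$ by finite graphs and apply Theorem~B.
\end{proof}

Conjugacy classes of homomorphisms $G\to G'$ correspond to unpointed homotopy classes of maps $BG\to BG'$. So every finite category is realized by classifying spaces of finite groups and the maps between them which are not null-homotopic. Taking the monoid to be a group recovers Cornulier's theorem.

\bigskip

Two questions are left open by this method. The prime $p$ does not divide $|H|$, so the endomorphisms of a graph cannot move the copy of $H$, and this is why only rigid graphs give localizations of $H$. We do not know which finite monoids occur as monoids of conjugacy classes of endomorphisms of finite localizations of a fixed simple group. Also, the groups $LX$ have a large nilpotent normal subgroup. Our results therefore place no obstacle in the way of classifying the localizations of $H$ which are themselves simple.

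\end{document}
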